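# Smoothing volume-preserving maps by an averaged Moser flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Avila's theorem that smooth maps are dense among $C^1$ volume-preserving maps, in the Whitney topology and on arbitrary manifolds. We mollify the map and correct its Jacobian by the flow of an explicit vector field. The proof rests on one identity and one estimate. The same formula gives localized smoothing in every class $C^k$.

## 1. Introduction

Let $M$ and $N$ be smooth $n$-manifolds (Hausdorff, paracompact, without boundary, possibly noncompact) with smooth volume forms $\omega_M$ and $\omega_N$. In the nonorientable case these forms are understood up to sign. "Smooth" means $C^\infty$. Let $C^k_{\rm vol}(M,N)$ be the set of $C^k$ maps with $f^*\omega_N=\omega_M$, with the Whitney $C^k$ topology. These maps need not be injective or proper.

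**Theorem 1 (Avila [1]).** *Smooth maps are dense in $C^1_{\rm vol}(M,N)$.*

### Previous work

The question goes back to Palis and Pugh [10]. Zehnder [13] treated symplectic maps, and volume-preserving maps with more regularity than $C^1$. Zuppa [14] treated divergence-free vector fields.

The natural approach is to take a smooth $g$ close to $f$ and correct its Jacobian. But $C^1$ closeness makes $\det Dg-1$ small only in the uniform norm, and continuous functions arbitrarily close to $1$ need not be Jacobians of bi-Lipschitz maps (Burago–Kleiner [2], McMullen [8]).

Avila's proof, the only one I know of, avoids this obstacle as follows. It takes a Whitney decomposition into cubes and builds the approximation by induction over the skeleta. The induction uses an extension theorem derived from Dacorogna–Moser [4], and a mass-moving lemma that balances volume between adjacent cubes. A second induction, over a triangulation, passes to manifolds.

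### What is new

The main contribution is a simpler proof. We show that the natural approach works when $g$ is a mollification of $f$, because the mollification itself supplies a formula for the correcting vector field. That formula is (2) below.

There is no decomposition into cubes, induction over skeleta, extension theorem, mass balancing or triangulation. No existence theorem for the divergence or Jacobian equation is used. The tools are calculus and the standard facts on flows of ordinary differential equations.

The argument gives a relative statement at no extra cost. Write $S(f)$ for the largest open set on which $f$ is smooth.

**Theorem 2.** *Let $k\ge1$ be an integer, let $f\in C^k_{\rm vol}(M,N)$, and let $W\subset M$ be open. Every neighborhood of $f$ in $C^k_{\rm vol}(M,N)$ contains a map that equals $f$ outside $W$ and is smooth on $W\cup S(f)$.*

Theorem 1 is the case $k=1$, $W=M$. One can also keep $f$ unchanged near a closed set $K_0\subset S(f)$, by removing from $W$ a closed neighborhood of $K_0$ contained in $S(f)$. This recovers Avila's theorem with matching conditions [1, §4.1].

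Sections 2 and 3 contain the complete proof for $k=1$. Section 4, which is not needed for Theorem 1, treats $k\ge2$. That case answers a question of Teixeira [12]. He asked whether a volume-preserving $C^k$ map of a ball can be made $C^{k,\alpha}$ near the center by a compactly supported, $C^1$-small perturbation that is still $C^k$ and volume preserving.

### Borrowed ideas

Correcting a Jacobian by a flow is Moser's method [9]. Mollifying at a scale that shrinks to zero at the boundary of a region is classical; see de Rham [11] and, for variable-radius kernels, [7]. The cancellation in Step 3 is of the kind found in the commutator estimates of Friedrichs [5] and Constantin–E–Titi [3]. From Avila we keep the principle that $f$ itself should determine, locally, where volume is moved.

## 2. Smoothing in a chart

**Proposition 3.** *Let $U,\Omega\subset\mathbb R^n$ be open, with $\overline U$ compact and contained in $\Omega$. Let $f:\Omega\to\mathbb R^n$ be $C^k$, $k\ge1$, with $\det Df=1$. For small $\varepsilon>0$ there are $C^k$ maps $\tilde f_\varepsilon:\Omega\to\mathbb R^n$ such that:*

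1. *$\det D\tilde f_\varepsilon=1$;*
2. *$\tilde f_\varepsilon=f$ outside $U$, and $\tilde f_\varepsilon$ is smooth on $U\cup S(f)$;*
3. *$\|\tilde f_\varepsilon-f\|_{C^k}\to0$ as $\varepsilon\to0$.*

In this section we prove the case $k=1$.

### The construction

Let $B$ be the open unit ball of $\mathbb R^n$. Fix an even function $\rho\in C_c^\infty(B)$ with $\rho\ge0$ and $\int\rho=1$. For a quantity $u$ depending on $z\in B$, write
$$\langle u\rangle=\int_B u\,\rho(z)\,dz .$$
Since $\rho$ is even, $\langle z\rangle=0$.

Fix a smooth $\chi\ge0$ on $\mathbb R^n$ that is positive on $U$ and vanishes, with all its derivatives, outside $U$. A sum of bump functions with sufficiently small positive coefficients will do. Put $r=\varepsilon\chi$. Fix a compact neighborhood $K\subset\Omega$ of $\overline U$, and take $\varepsilon$ so small that $x+r(x)\overline B\subset K$ for all $x\in U$.

For $x\in\Omega$, $z\in B$ and $t\in[0,1]$, define
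$$f_z(x)=f(x+r(x)z),\qquad g=\langle f_z\rangle,\qquad w=f_z-g,\qquad F=(1-t)f_z+tg. \tag{1}$$
Thus $g$ is a mollification of $f$, and $\langle w\rangle=0$. Let $D$ denote the derivative in $x$ with $z$ and $t$ fixed. Let $\operatorname{adj}A$ be the adjugate of a matrix $A$, so that $A\operatorname{adj}A=(\det A)I$. Set
$$\boxed{\;J_t=\langle\det DF\rangle,\qquad V_t=\langle(\operatorname{adj}DF)\,w\rangle,\qquad X_t=V_t/J_t.\;} \tag{2}$$
The approximation will be $\tilde f_\varepsilon=g\circ h_1$, where $h_t$ is the flow of $X_t$.

Regarding $z$ as a column and $Dr$ as a row, we have
$$Df_z(x)=Df(y)\,\bigl(I+z\,Dr(x)\bigr),\qquad y=x+r(x)z, \tag{3}$$
and $Dg=\langle Df_z\rangle$. Outside $U$ we have $g=f$, $w=0$, $J_t=1$ and $X_t=0$. As $\varepsilon\to0$, both $f_z$ and $g$ tend to $f$ in $C^1$, uniformly in $z$. So $J_t\to1$ uniformly, and we may assume $J_t\ge\frac12$.

Errors will be measured by
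$$\delta(x)=\sup_{|y-x|\le r(x)}|Df(y)-Df(x)|+|Dr(x)|+r(x)|D^2r(x)| .$$
This function is continuous, vanishes outside $U$, and tends to $0$ uniformly as $\varepsilon\to0$. We assume $\delta\le1$. The letter $C$ denotes constants depending only on $n$, $\rho$ and $\sup_K|Df|$.

### Step 1. The identity

*We have $J_0=1$ and $J_1=\det Dg$. For each $t$, in the sense of distributions on $\Omega$,*
$$\partial_tJ_t+\operatorname{div}V_t=0. \tag{4}$$

Since $\det Df=1$, formula (3) gives $\det Df_z=1+(Dr)z$. Its average is $1$, so $J_0=1$. At $t=1$ we have $F=g$, so $J_1=\det Dg$.

For a smooth map $F$, the columns of $\operatorname{adj}DF$ are divergence free. This is Piola's identity; it says that the forms $dF_1\wedge\dots\wedge\widehat{dF_j}\wedge\dots\wedge dF_n$ are closed. Hence, if $F=(1-t)p+tq$ with $p,q$ smooth,
$$\partial_t\det DF=\operatorname{tr}\bigl((\operatorname{adj}DF)\,D(q-p)\bigr)=\operatorname{div}\bigl((\operatorname{adj}DF)(q-p)\bigr).$$
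Both $\partial_t\det DF$ and $(\operatorname{adj}DF)(q-p)$ are polynomials in $t,p,q,Dp,Dq$. By local $C^1$ approximation, the identity therefore holds in distributions for all $C^1$ maps $p,q$. Take $p=f_z$ and $q=g$, and average over $z$. This gives (4).

### Step 2. Smoothness

*The functions $g$, $J_t$, $V_t$ and $X_t$ are smooth in $(t,x)$ for $x\in U\cup S(f)$.*

If $b\in S(f)\setminus U$, then $r(b)=0$. So $x+r(x)\overline B\subset S(f)$ for all $x$ near $b$, and everything in (1) and (2) is smooth there.

For $x\in U$, use $(x,y)$ as independent variables instead of $(x,z)$, so that $z=(y-x)/r(x)$. Then
$$\langle u\rangle(x)=\int_{|y-x|<r(x)}u(x,y)\,\kappa(x,y)\,dy,\qquad \kappa=r(x)^{-n}\rho(z). \tag{5}$$
Write $D'$ for the derivative in $x$ **with $y$ fixed**. On functions of $x$ alone, $D'=D$. Call $u$ *regular* if $u,D'u,D'^2u,\dots$ all exist and are continuous in $(x,y)$. If $u$ is regular, then $\langle u\rangle$ is smooth on $U$, by differentiation under the integral in (5).

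In these variables, $f$ and $Df$ are evaluated only at $y$, so $D'$ never falls on them. Thus $f_z=f(y)$ is regular, and so is $Df_z$ by (3). It follows that $g$ is smooth, and then that $w$ and $DF$ are regular. Hence $J_t$ and $V_t$ are polynomials in $t$ whose coefficients are smooth on $U$. This proves the claim. In particular, (4) holds pointwise on $U$.

### Step 3. The estimate

*On $U$, for all $t\in[0,1]$,*
$$|X_t|\le C\delta r,\qquad |DX_t|\le C\delta. \tag{6}$$

Fix $a\in U$, and put $L=Df(a)$, $r_a=r(a)$ and $\delta_a=\delta(a)$. For a regular function $u$, define the seminorm
$$\|u\|_a=\sup_{|y-a|<r_a}\bigl(|u(a,y)|+r_a|D'u(a,y)|\bigr).$$
The product rule gives $\|uv\|_a\le\|u\|_a\|v\|_a$. For vectors and matrices, take the maximum over the entries.

From $rD'z=-(I+z\,Dr)$ and $|Dr|\le1$ we get $\|z\|_a\le C$ and $\|\kappa\|_a\le Cr_a^{-n}$. So (5) gives
$$\|\langle u\rangle\|_a\le C\|u\|_a. \tag{7}$$

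We now bound the two factors in $V_t$. By the definition of $\delta$, both $\|Df(y)-L\|_a$ and $\|Dr\|_a$ are at most $C\delta_a$. So (3) gives $\|Df_z-L\|_a\le C\delta_a$. The same bound holds for $Dg-L$ by (7), and hence for $DF-L$. Since $\operatorname{adj}$ and $\det$ are polynomials and $\det L=1$, we obtain
$$\|\operatorname{adj}DF-\operatorname{adj}L\|_a\le C\delta_a,\qquad \|J_t-1\|_a\le C\delta_a. \tag{8}$$

The other factor is $w=f(y)-g(x)$. The point $g(a)$ is an average of values of $f$ on the ball $a+r_aB$, where $f$ is $C$-Lipschitz. So $|w(a,y)|\le Cr_a$. Also $|D'w|=|Dg|\le C$. Therefore
$$\|w\|_a\le Cr_a. \tag{9}$$

Because $\langle w\rangle$ vanishes identically, we may subtract the constant matrix $\operatorname{adj}L$ in (2):
$$V_t=\bigl\langle(\operatorname{adj}DF-\operatorname{adj}L)\,w\bigr\rangle\qquad\text{on all of }U.$$
By (7), (8) and (9), $\|V_t\|_a\le C\delta_ar_a$. By (8) and $J_t\ge\frac12$, we have $\|1/J_t\|_a\le C$. Hence
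$$|X_t(a)|+r_a|DX_t(a)|\le C\delta_ar_a,$$
which is (6).

### Step 4. The flow

Extend $X_t$ and $\delta$ by zero to $\mathbb R^n$. If $b\notin U$, then (6) gives $|X_t(x)|\le Cr(x)=o(|x-b|)$ as $x\to b$. So $DX_t(b)$ exists and equals $0$. The bound $|DX_t|\le C\delta$ now holds everywhere, and shows that $DX_t(x)$ is continuous in $(t,x)$ at such points too. Thus $X_t$ is a compactly supported $C^1$ vector field, and $\sup_t\|X_t\|_{C^1}\to0$ as $\varepsilon\to0$.

Let $h_t$ be its flow: $h_0=\mathrm{id}$ and $\partial_th_t=X_t\circ h_t$. Each $h_t$ is a $C^1$ diffeomorphism, and $h_1\to\mathrm{id}$ in $C^1$ by Gronwall's inequality. The flow fixes every point outside $U$, so it preserves the open sets $U$, $U\cup S(f)$ and $\Omega$. By Step 2 and smooth dependence on initial conditions, it is smooth on $U\cup S(f)$.

Therefore $\tilde f_\varepsilon=g\circ h_1$ equals $f$ outside $U$ and is smooth on $U\cup S(f)$. It tends to $f$ in $C^1$, because $g\to f$ and $h_1\to\mathrm{id}$ in $C^1$, and $f$ and $Df$ are uniformly continuous on $K$.

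Finally, on $U$, Liouville's formula and (4) give
$$\frac{d}{dt}\bigl((J_t\circ h_t)\det Dh_t\bigr)=\Bigl(\bigl(\partial_tJ_t+\operatorname{div}(J_tX_t)\bigr)\circ h_t\Bigr)\det Dh_t=0.$$
Hence
$$\det D\tilde f_\varepsilon=(J_1\circ h_1)\det Dh_1=J_0=1$$
on $U$, and by continuity on $\overline U$. On the open set $\Omega\setminus\overline U$ we have $\tilde f_\varepsilon=f$. This proves Proposition 3 for $k=1$. ∎

## 3. From charts to manifolds

We deduce Theorem 2 from Proposition 3 with the same $k$.

A basic Whitney neighborhood of $f$ consists of the maps all of whose $k$-jets lie in a given open subset $\mathcal O$ of the jet space $J^k(M,N)$ [6, Ch. II, §3]. This condition is pointwise, so we may treat each component of $M$ separately. We therefore assume that $M$ is second countable.

Every point of $M$ or $N$ lies in a *volume chart*, meaning a chart in which the volume form is $\pm dx_1\wedge\dots\wedge dx_n$. Indeed, if the volume has density $m(x)>0$ in a chart centered at the point, replace $x_1$ by $\int_0^{x_1}m(s,x_2,\dots,x_n)\,ds$.

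By paracompactness we can choose:

- a locally finite family $(\Omega_j)_{j\ge1}$ of connected, relatively compact domains of volume charts of $M$;
- open sets $U_j$ that cover $M$, with $\overline{U_j}\subset\Omega_j$;
- domains $N_j$ of volume charts of $N$, with $f(\overline{\Omega_j})\subset N_j$.

For each $j$, remove from $\mathcal O$ the jets with source in $\overline{\Omega_j}$ and target outside $N_j$. We have removed a locally finite union of closed sets. So $\mathcal O$ is still open, and it still contains the jets of $f$.

Put $f^{(0)}=f$. Suppose that $f^{(j-1)}$ is volume preserving and has all its jets in $\mathcal O$. It then maps $\Omega_j$ into $N_j$. In these charts its Jacobian is a constant $\pm1$, which we make $1$ by reflecting a coordinate if necessary.

Apply Proposition 3 with $\Omega=\Omega_j$ and $U=U_j\cap W$. The change is confined to the compact set $\overline{U_j}$ and is as $C^k$-small as we wish. For small $\varepsilon$ it therefore defines a map $f^{(j)}\in C^k_{\rm vol}(M,N)$ with all its jets in $\mathcal O$. This map equals $f^{(j-1)}$ outside $U_j\cap W$, and
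$$S(f^{(j)})\supset S(f^{(j-1)})\cup(U_j\cap W).$$

By local finiteness, every point has a neighborhood on which the sequence $f^{(j)}$ is eventually constant. Its limit is thus a volume-preserving $C^k$ map with all its jets in $\mathcal O$. The limit equals $f$ outside $W$ and is smooth on $W\cup S(f)$. ∎

This completes the proof of Theorem 1.

## 4. Higher regularity

It remains to prove Proposition 3 for $k\ge2$. We use the same maps $\tilde f_\varepsilon$. Constants may now also depend on $k$ and on the $C^k$ norm of $f$ on $K$.

As $\varepsilon\to0$, we have $f_z\to f$, $g\to f$ and $w\to0$ in $C^k$, uniformly in $z$. It suffices to show that the $x$-derivatives of $X_t$ of order at most $k$ exist, are continuous in $(t,x)$, and tend uniformly to $0$. Then $h_1\to\mathrm{id}$ in $C^k$, and so $g\circ h_1\to f$ in $C^k$.

Write $X_t=\langle Qw\rangle$ with $Q=J_t^{-1}\operatorname{adj}DF$. Let $\partial^\alpha$ denote partial derivatives in $x$ with $z$ fixed. The derivatives of $Q$ of order at most $k-1$ are continuous and uniformly bounded on $K$. Hence $X_t\to0$ in $C^{k-1}$. For $|\alpha|=k-1$, the product rule gives
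$$\partial^\alpha X_t=Y+Z,\qquad Y=\langle(\partial^\alpha Q)\,w\rangle,$$
where each term of $Z$ has at most $k-2$ derivatives on $Q$ and at most $k-1$ on $w$. So $Z$ is $C^1$ and tends to $0$ in $C^1$.

To treat $Y$, we repeat Step 3 with
$$\delta(x)=\sum_{j=1}^k\Bigl(\sup_{|y-x|\le r(x)}|D^jf(y)-D^jf(x)|+|D^jr(x)|+r(x)|D^{j+1}r(x)|\Bigr).$$
Again $\delta$ is continuous, vanishes outside $U$, and tends uniformly to $0$. We assume $\delta\le1$.

Call a regular function $u$ *almost constant* if for each $a\in U$ there is a constant $c$ with $|c|\le C$ and $\|u-c\|_a\le C\delta_a$. Sums, products and averages of almost constant functions are almost constant. By (8), so is $1/J_t$.

For $1\le|\gamma|\le k$, the chain rule writes $\partial^\gamma f_z(x)$ as $(\partial^\gamma f)(y)$ plus finitely many further terms. Each further term is a product of:

- a derivative of $f$ at $y$, of order at most $k$;
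- some coordinates of $z$;
- one or more factors $\partial^\beta r(x)$ with $1\le|\beta|\le k$.

Such a term has seminorm at most $C\delta_a$. So $\partial^\gamma f_z$ is almost constant, with $c=\partial^\gamma f(a)$. The same follows in turn for $\partial^\gamma g$, for the derivatives of $\operatorname{adj}DF$ and $J_t$ of order at most $k-1$, and for $\partial^\alpha Q$.

Since $\langle w\rangle=0$, we have $Y=\langle(\partial^\alpha Q-c)\,w\rangle$ for any constant matrix $c$. By (7) and (9), $\|Y\|_a\le C\delta_ar_a$. Thus $Y$ satisfies the bounds (6) on $U$, and it vanishes outside $U$. The first paragraph of Step 4 now shows that $DY$ exists everywhere, is continuous in $(t,x)$, and tends uniformly to $0$. This proves Proposition 3, and hence Theorem 2, for every $k$. ∎

## References

1. A. Avila, *On the regularization of conservative maps*, Acta Math. 205 (2010), 5–18; arXiv:0810.1533.
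2. D. Burago and B. Kleiner, *Separated nets in Euclidean space and Jacobians of biLipschitz maps*, Geom. Funct. Anal. 8 (1998), 273–282.
3. P. Constantin, W. E and E. S. Titi, *Onsager's conjecture on the energy conservation for solutions of Euler's equation*, Comm. Math. Phys. 165 (1994), 207–209.
4. B. Dacorogna and J. Moser, *On a partial differential equation involving the Jacobian determinant*, Ann. Inst. H. Poincaré Anal. Non Linéaire 7 (1990), 1–26.
5. K. O. Friedrichs, *The identity of weak and strong extensions of differential operators*, Trans. Amer. Math. Soc. 55 (1944), 132–151.
6. M. Golubitsky and V. Guillemin, *Stable Mappings and Their Singularities*, Graduate Texts in Mathematics 14, Springer, 1973.
7. M. Hintermüller, K. Papafitsoros and C. N. Rautenberg, *Variable step mollifiers and applications*, arXiv:1910.02751.
8. C. T. McMullen, *Lipschitz maps and nets in Euclidean space*, Geom. Funct. Anal. 8 (1998), 304–314.
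9. J. Moser, *On the volume elements on a manifold*, Trans. Amer. Math. Soc. 120 (1965), 286–294.
10. J. Palis and C. Pugh, *Fifty problems in dynamical systems*, in Dynamical Systems, Warwick 1974, Lecture Notes in Math. 468, Springer, 1975, 345–353.
11. G. de Rham, *Variétés différentiables*, Hermann, 1955.
12. P. Teixeira, *On the conservative pasting lemma*, Ergodic Theory Dynam. Systems 40 (2020); arXiv:1611.01694.
13. E. Zehnder, *Note on smoothing symplectic and volume-preserving diffeomorphisms*, in Geometry and Topology, Lecture Notes in Math. 597, Springer, 1977, 828–854.
14. C. Zuppa, *Régularisation $C^\infty$ des champs vectoriels qui préservent l'élément de volume*, Bol. Soc. Brasil. Mat. 10 (1979), 51–56.
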